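# Optimal and Constant-Factor Approximations for Revenue Maximization in Social Advertising

Claude

*Autonomous unpublished manuscript*

## Abstract

We study revenue maximization in incentivized social advertising. A host assigns disjoint seed sets to $h$ advertisers, and each advertiser's budget must cover both its seed incentives and the engagements they generate. Han et al. (SIGMOD 2021) obtained the approximation ratio $1/3$ for one advertiser and about $1/(h+6)$ for many. We obtain $1-1/\mathrm e-\epsilon$ for every fixed $h$, which is optimal, and $0.505$ for arbitrary $h$. We also prove that the first guarantee cannot be extended to arbitrary $h$: there is an absolute constant $c_0>0$ such that beating $1-1/\mathrm e-c_0$ is NP-hard. Our algorithms meet all budgets exactly when given an influence oracle, and up to an arbitrarily small overshoot without one.

## 1 Introduction

The owner of a social network, called the *host*, can promote an ad by having some *seed users* endorse it and letting it spread. The advertiser pays an incentive to each seed and a fee to the host for each engagement, all from one budget. A user may endorse only one ad. The *revenue maximization* (RM) problem asks the host to choose the seeds of all $h$ advertisers so as to maximize the expected fees.

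**Previous Work and Limitations.** Aslay et al. [2] introduced RM and gave greedy algorithms whose ratios depend on the network. Han et al. [14] removed this dependence, and to our knowledge their ratios are still the best known. They tend to zero as $h$ grows. The natural target is $1-1/\mathrm e$ for all $h$. This is the limit for one advertiser [9], and it is attained both for submodular welfare [6] and for generalized assignment [13], two problems that RM combines.

**Contributions.** We determine whether this target can be reached, and the answer depends on $h$. In the table, $\tau\in(0,1)$ is the accuracy parameter of [14].

| Advertisers | Han et al. [14] | This paper | NP-hard to beat |
|---|---|---|---|
| $h=1$ | $1/3$ | $1-1/\mathrm e-\epsilon$ | $1-1/\mathrm e+\epsilon$ [9] |
| $h\in\{2,3\}$ | $\frac1{2(h+1)(1+\tau)}$ | $1-1/\mathrm e-\epsilon$ | $1-1/\mathrm e+\epsilon$ [9] |
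| fixed $h\ge4$ | $\frac1{(h+6)(1+\tau)}$ | $1-1/\mathrm e-\epsilon$ | $1-1/\mathrm e+\epsilon$ [9] |
| unbounded $h$ | $\frac1{(h+6)(1+\tau)}$ | $0.5055-\epsilon$ | $1-1/\mathrm e-c_0$ (this paper) |

First, we give the two algorithms in the table (Section 3). The optimal ratio also holds for unbounded $h$ if all but constantly many advertisers have only *small* seeds, each using a small part of the budget.

Second, we remove the influence oracle, allowing the same budget overshoot as [14] (Section 4).

Third, we show that for unbounded $h$ the best ratio is strictly below $1-1/\mathrm e$ (Section 5). It therefore lies strictly between $1/2$ and $1-1/\mathrm e$. We do not determine its exact value.

Our results concern approximability. The algorithms are randomized and run in polynomial time for fixed $\epsilon$, but with large exponents, and we report no experiments. Section 6 discusses related work, and the proofs are in the appendices.

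## 2 Preliminaries

### 2.1 Problem Statement

The network is a directed graph with node set $V$, where $|V|=n$. Under the topic-aware independent cascade model [3], each advertiser $i\in[h]$ has its own edge probabilities. Let $\sigma_i(S)$ be the expected number of nodes activated by the seed set $S$, seeds included. The revenue $\pi_i(S)=\mathit{cpe}(i)\,\sigma_i(S)$ is monotone and submodular, with $\pi_i(\emptyset)=0$. Node $u$ has a cost $c_i(u)>0$, and the *payment* for $S$ is
$$P_i(S)=\pi_i(S)+c_i(S),\qquad c_i(S)=\sum_{u\in S}c_i(u).$$
We call $S$ *affordable* for $i$ if $P_i(S)\le B_i$, where $B_i$ is the budget.

**Definition 2.1.** The RM problem asks for disjoint sets $\vec S=(S_1,\dots,S_h)$, with $S_i$ affordable for $i$, that maximize $\pi(\vec S)=\sum_i\pi_i(S_i)$.

Let $(O_1,\dots,O_h)$ be an optimal solution, with revenue $\mathrm{OPT}$. Let $M\le\mathrm{OPT}$ be the largest revenue of an affordable singleton; we may assume that one exists. We write $f(A\mid S)=f(A\cup S)-f(S)$ and $x^+=\max\{x,0\}$. Given an order of the nodes, $A_{<u}$ is the part of $A$ that precedes $u$.

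The *multilinear extension* of a monotone submodular function $g$ with $g(\emptyset)=0$ is $F(y)=\mathbb E[g(R)]$, where $R$ contains each $u$ independently with probability $y_u$. The derivative $\partial_uF(y)=\mathbb E[g(u\mid R\setminus\{u\})]$ lies in $[0,g(u)]$ and is nonincreasing in $y$. Hence, for $y\le y'$,
$$\nabla F(y')\cdot(y'-y)\le F(y')-F(y)\le\nabla F(y)\cdot(y'-y).\tag{1}$$

We use two standard facts about functions of independent bits [5].

- *Efron–Stein inequality.* $\operatorname{Var}Z\le\sum_u\mathbb E(Z-Z_u)^2$ whenever each $Z_u$ does not depend on bit $u$.
- *Harris inequality.* $\mathbb E[ZZ']\le\mathbb E Z\cdot\mathbb E Z'$ if $Z$ is nonincreasing and $Z'$ is nondecreasing.

### 2.2 Existing Solutions

For $h>1$, the algorithm of [14] is greedy, subject to a threshold on the ratio of marginal revenue to marginal payment. A single parameter sets the threshold for all advertisers. The analysis charges a loss proportional to this parameter to each of them, which produces the factor $h$. We instead treat every budget separately and coordinate the advertisers through the nodes they compete for.

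## 3 Solving RM with an Oracle

In this section an oracle returns $\pi_i(S)$ exactly, and we use only monotonicity and submodularity. Fix $\epsilon\in(0,1/20]$ and put
$$\xi=\frac{\epsilon^2}{nh},\qquad \ell=\lceil 3n/\xi\rceil,\qquad \eta=\xi nM=\frac{\epsilon^2M}{h}.$$

### 3.1 Anchors, Paths and Rounding

An *anchor* of advertiser $i$ is an affordable set $T$ with $|T|\le2/\epsilon^3$. It determines a residual budget, a set of nodes that are small relative to that budget, and a surrogate revenue:
$$B=B_i-P_i(T),\qquad N=\{u\notin T: P_i(u\mid T)\le\epsilon^2B\},$$
$$g(S)=\pi_i(S\cap T)+\pi_i(S\cap N\mid T).$$
The function $g$ is monotone and submodular, with $g\le\pi_i$ and $g(u)\le M$. Let $F$ be its multilinear extension.

**Lemma 3.1.** *Every affordable set $O$ contains an anchor $T$ such that $A=O\cap(T\cup N)$ satisfies $g(A)\ge(1-\epsilon)\pi_i(O)$.*

We call $b\ge0$ a vector of *bids at* $y$ if, for every node $u$ and every $y'\in[0,1]^V$ with $y'\le y+\mathbf 1/\ell$,
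$$\partial_uF(y)-\xi g(u)\le b_u\le\partial_uF(y').\tag{2}$$
Bids can be computed by sampling. Raising all coordinates by at most $1/\ell$ lowers $\partial_uF$ by at most $ng(u)/\ell\le\xi g(u)/3$. So it suffices to estimate $\partial_uF(y)$ within $\xi g(u)/3$, subtract $2\xi g(u)/3$, and take the positive part. By Hoeffding's inequality, polynomially many samples per estimate make all estimates in a run this accurate with probability at least $1-\epsilon$. Our lemmas assume this event. The output is feasible whether or not it occurs.

The bids turn the submodular budget into a linear constraint:
$$Q(b)=\Big\{d\in[0,1]^V:\ d_u=0\text{ for }u\notin T\cup N,\ \ \sum_{u\in N}(b_u+c_i(u))\,d_u\le B\Big\}.$$
A *path* with anchor $T$ starts at $y^0=0$. For $t=1,\dots,\ell$, it takes bids $b^t$ at $y^{t-1}$, chooses a direction $d^t\in Q(b^t)$, and moves to $y^t=y^{t-1}+d^t/\ell$. A good direction is always available.

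**Lemma 3.2.** *Let $A$ be affordable, with $T\subseteq A\subseteq T\cup N$. At step $t$ of any path there is $d\in Q(b^t)$ with $d\le\mathbf 1_A$ and*
$$\sum_u(1-y_u^{t-1})\,b^t_ud_u\ \ge\ g(A)-\frac1\ell\sum_{s<t}b^s\cdot d^s-2\eta .$$

Suppose now that each advertiser $i$ has a path and is *granted* amounts $0\le x_i^t\le d_i^t$, where $\sum_{i,t}x^t_{iu}\le\ell$ for every node $u$.

> **Algorithm 1: Round**
> 1. Independently for each node $u$, give $u$ to advertiser $i$ with probability $z_{iu}=\frac1\ell\sum_tx^t_{iu}$, and to nobody with the remaining probability.
> 2. For each advertiser $i$, let $S$ be the set it receives and let $R=S\cap N$.
>    - Using a fixed order of $V$, put $m_u=\pi_i(u\mid T\cup R_{<u})$ for $u\in R$.
>    - Sort $R$ by decreasing $m_u/c_i(u)$, and let $R'$ be the longest prefix with $P_i(R'\mid T)\le B$.
>    - Output $S_i=(S\cap T)\cup R'$.

**Lemma 3.3.** *Round returns a feasible solution, and $\mathbb E[\pi(\vec S)]\ge(1-4\epsilon)\frac1\ell\sum_{i,t}b_i^t\cdot x_i^t$.*

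### 3.2 An Algorithm for Few Advertisers

An advertiser *has small seeds* if every node it can afford satisfies $P_i(u)\le\epsilon^2B_i$. The empty anchor suffices for such an advertiser. For the others we try all anchors.

> **Algorithm 2: JointGreedy**
>
> For every choice of anchors, with $T_i=\emptyset$ when $i$ has small seeds:
> 1. Build all $h$ paths together. At step $t$, solve the linear program that maximizes $\sum_ib_i^t\cdot d_i^t$ subject to $d_i^t\in Q_i(b_i^t)$ and $\sum_id^t_i\le\mathbf 1$.
> 2. Call Round with $x_i^t=d_i^t$.
>
> Return the best solution found.

**Theorem 3.4.** *Suppose that all but $k$ advertisers have small seeds. JointGreedy runs in time $n^{O(k/\epsilon^3)}\operatorname{poly}(n,h,1/\epsilon)$ and returns a feasible solution with expected revenue at least $(1-1/\mathrm e-6\epsilon)\mathrm{OPT}$.*

### 3.3 An Algorithm for Many Advertisers

When $h$ is large, we cannot enumerate the anchors jointly. Instead, each advertiser draws its path at random, independently of the others. The draws may ask for more than one unit of a node, and we then serve the highest bids first.

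#### 3.3.1 A Greedy Algorithm with Prices

For $t\in[\ell]$, define
$$\tau_t=\frac{t-1/2}{\ell},\qquad w_t=0.4945+0.022\,\tau_t,\qquad \rho_t(y)=1-0.4725\,\tau_t-0.4945\,y .$$
The *score* of a path is
$$\mathrm{sc}=\frac1\ell\sum_{t,u}\rho_t(y_u^t)\,b_u^td_u^t .$$
Informally, $\rho_t(y)$ is the fraction of a request that we count on being granted. Given prices $p^t_u\ge0$, one for each node and each step, the *price* of a path is $\frac1\ell\sum_tp^t\cdot d^t$.

> **Algorithm 3: Demand$(i,p)$**
> 1. For each anchor of $i$, build a path in which $d^t$ maximizes $\sum_u\big(w_t(1-y_u^{t-1})b_u^t-p_u^t\big)d_u$ over $Q(b^t)$. Set $d^t_u=0$ whenever its coefficient is not positive.
> 2. Return the path with the largest score minus price.

#### 3.3.2 Searching for Good Prices

We adjust the prices until, on average, each node is requested at most about once per step.

> **Algorithm 4: PricedGreedy**
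> 1. Set $p=0$, $\theta=\epsilon M/(nh^2)$ and $J=\lceil2nh^2/\epsilon^2\rceil$.
> 2. Repeat for $J$ rounds. Call Demand$(i,p)$ for every $i$ and store the path. With $\Lambda_u^t=\sum_id_{iu}^t$, update $p_u^t\leftarrow\big(p_u^t+\theta(\Lambda_u^t-1)\big)^+$.
> 3. Independently for each $i$: with probability $1/(1+\epsilon)$ take a uniformly random one of its $J$ paths, and otherwise request nothing.
> 4. For each node $u$, grant the requests $d_{iu}^t$ in decreasing order of $b^t_{iu}$, the last one possibly in part, until their total is $\ell$ or none remains.
> 5. Call Round.

**Theorem 3.5.** *PricedGreedy runs in time $n^{O(1/\epsilon^3)}\operatorname{poly}(h,1/\epsilon)$ and returns a feasible solution with expected revenue at least $(0.5055-6\epsilon)\mathrm{OPT}$.*

The proof shows that the expected score of the draws is about $0.5055\,\mathrm{OPT}$, and that the bids granted in Step 4 are worth at least this score in expectation. The simpler choices $w_t=1/2$ and $\rho_t(y)=1-(\tau_t+y)/2$ would give $1/2$, using only $\min\{1,L\}\ge L-L^2/4$. Our constants come from a sharper inequality, Lemma A.3.

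### 3.4 Putting It Together

Let $\lambda=1-1/\mathrm e$ when $h$ is a constant, in which case we use JointGreedy. Otherwise let $\lambda=0.5055$ and use PricedGreedy. The revenue of a run never exceeds $\mathrm{OPT}$, so it reaches $(\lambda-7\epsilon)\mathrm{OPT}$ with probability at least $\epsilon$. Taking the best of $\lceil\epsilon^{-1}\ln(1/\delta)\rceil$ runs gives the following.

**Theorem 3.6.** *For fixed $\epsilon$ and any $\delta\in(0,1)$, a feasible solution with revenue at least $(\lambda-7\epsilon)\mathrm{OPT}$ can be found with probability at least $1-\delta$, in time polynomial in the input size and $\log(1/\delta)$.*

## 4 Solving RM Without an Oracle

A *reverse-reachable set* (RR-set) for advertiser $i$ is generated by keeping each edge independently with its probability for $i$, choosing a uniformly random node, and collecting all nodes that reach it. It meets a given set $S$ with probability $\sigma_i(S)/n$ [4].

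Given an overshoot parameter $\varrho\in(0,1)$, put $\beta=\min\{\epsilon,\varrho\}/3$ and draw
$$\big\lceil3n\beta^{-2}\big(n\ln2+\ln(4h/\delta)\big)\big\rceil$$
RR-sets for each advertiser. Let $\widetilde\pi_i(S)$ be $n\cdot\mathit{cpe}(i)$ times the fraction of them that meet $S$. This function is monotone, submodular and easy to evaluate. We apply Theorem 3.6 with the revenues $\widetilde\pi_i$, the budgets $(1+\beta)B_i$ and failure probability $\delta/2$.

**Theorem 4.1.** *With probability at least $1-\delta$, the resulting disjoint sets satisfy $P_i(S_i)\le(1+\varrho)B_i$ for all $i$ and $\pi(\vec S)\ge(\lambda-8\epsilon)\mathrm{OPT}$. For fixed $\epsilon$, the running time is polynomial in the input size, $1/\varrho$ and $\log(1/\delta)$.*

## 5 Hardness of Approximation

RM with one advertiser contains maximum coverage, by the encoding in Appendix B.3. Further advertisers who can afford nothing may be added. By Feige's theorem [9], it is therefore NP-hard to achieve $1-1/\mathrm e+\epsilon$ for any fixed $h$. So the ratio of Theorem 3.4 is optimal unless $\mathrm{NP}\subseteq\mathrm{BPP}$. With many advertisers the problem is strictly harder.

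**Theorem 5.1.** *There is an absolute constant $c_0>0$ such that, given an RM instance and a number $\Gamma$, it is NP-hard to distinguish $\mathrm{OPT}\ge\Gamma$ from $\mathrm{OPT}\le(1-1/\mathrm e-c_0)\Gamma$. This holds even if all edge probabilities are $0$ or $1$, so that all spreads can be computed exactly.*

The reduction has two layers. The first is a coverage market in which, on unsatisfiable inputs, no solution earns much more than a $1-1/\mathrm e$ fraction of the target. Any seed left unused lowers this bound further.

The second layer offers a bonus seed to one advertiser for each vertex of a graph. Taking the bonus leaves no budget for certain expensive seeds. If both ends of an edge take it, some of those seeds go unused. Bonuses are thus free only on an independent set, and on unsatisfiable inputs independent sets have at most half the intended size. Since $1/2<1-1/\mathrm e$, the total falls below $1-1/\mathrm e$. The resulting constant $c_0$ is very small, and we have not optimized it.

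## 6 Related Work

**Social Advertising.** The closest works are [2] and [14], whose model and bicriteria formulation we follow. Lakhotia and Kempe [19] study a variant in which budgets cap the revenue from exposures. They obtain $1-1/\mathrm e$, or $1/(2+\epsilon)$ when each advertiser's number of seeds is bounded. Tang and Yuan [23] consider one advertiser whose revenue is capped by the budget left after incentives. They obtain $(1-\mathrm e^{-1/2})/4$, and $(1-1/\mathrm e)/2$ for deterministic propagation.

**Submodular Optimization.** Our paths are a form of the continuous greedy algorithm [6]. Enumerating a few elements and rounding the rest is the standard approach to linear knapsacks [18, 22]. Time-dependent weights for a submodular function minus a linear price are due to Feldman [12]. Drawing one configuration per agent and giving each item to its highest bidder is the rounding of [8, 13]. Our additions are the linearized budget $Q(b)$, the prices indexed by time, and the analysis of contention between fractional paths.

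Klimm and Knaack [17] recently gave a $1/14.85$-competitive random-order algorithm for submodular objectives with one linear knapsack per agent. Our hardness proof passes through the offline version of that problem, with separate coverage valuations. So that problem is also strictly harder than submodular welfare [6] and generalized assignment [11, 13].

The reduction builds on Feige's set systems [9], on the cyclic shifts used for welfare hardness in [15] (see also [16]), and on the conflict graph of [10]. A large item that excludes small ones also appears in the reductions of Chakrabarty and Goel [7].

## 7 Conclusion

The approximability of RM is $1-1/\mathrm e$ for every fixed number of advertisers. For an unbounded number it is a strictly smaller constant, but at least $0.5055$. Finding this constant is open, as is obtaining comparable guarantees at the speed of the algorithms in [14].

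## Appendix A. Proof of Theorem 3.5

Put $\alpha=0.5055$, so that $\frac1\ell\sum_tw_t=\alpha$. Let $T_i$, $A_i$ and $g_i$ be obtained from $O_i$ by Lemma 3.1. The sets $A_i$ are disjoint, and $\sum_ig_i(A_i)\ge(1-\epsilon)\mathrm{OPT}$.

**Lemma A.1.** *The score minus the price of the path returned by Demand$(i,p)$ is at least*
$$\alpha\, g_i(A_i)-\frac1\ell\sum_tp^t\cdot\mathbf 1_{A_i}-3\eta .$$

*Proof.* It suffices to consider the path with anchor $T_i$. Compare $d^t$ with the direction of Lemma 3.2. Since $p\ge0$,
$$\sum_uw_t(1-y_u^{t-1})b_u^td_u^t-p^t\cdot d^t\ \ge\ w_t\Big(g_i(A_i)-\frac1\ell\sum_{s<t}b^s\cdot d^s-2\eta\Big)-p^t\cdot\mathbf 1_{A_i}.$$
Average over $t$ and put $W_t=\frac1\ell\sum_{s>t}w_s$. This gives
$$\frac1\ell\sum_{t,u}\big(W_t+w_t(1-y_u^{t-1})\big)b_u^td_u^t-\text{price}\ \ge\ \alpha\, g_i(A_i)-\frac1\ell\sum_tp^t\cdot\mathbf 1_{A_i}-2\eta .$$
Replacing $y_u^{t-1}$ by $y_u^t$ lowers the left side by at most $nM/\ell\le\eta$. Finally,
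$$W_t+w_t\le\int_{\tau_t}^1(0.4945+0.022s)\,ds+w_t=1-0.4725\,\tau_t-0.011\,\tau_t^2 ,$$
and $w_t\ge0.4945$. Hence $W_t+w_t(1-y)\le\rho_t(y)$ for all $y\ge0$, and the lemma follows. ∎

**Lemma A.2.** *The paths drawn in Step 3 satisfy $\sum_i\mathbb E[d_{iu}^t]\le1$ for all $u$ and $t$, and*
$$\sum_i\mathbb E[\mathrm{sc}_i]\ge\frac{\alpha-2\epsilon}{1+\epsilon}\,\mathrm{OPT}.$$

*Proof.* If $p_u^t\ge M$, then nobody requests $u$ at step $t$, so this price does not rise. Prices therefore never exceed $M+\theta h\le2M$. The final value of $p_u^t$ is at least $\theta$ times the sum of $\Lambda_u^t-1$ over all rounds. So the average of $\Lambda_u^t$ is at most $1+2M/(\theta J)\le1+\epsilon$, which proves the first claim.

View $p$ and $\Lambda$ as vectors with $n\ell$ coordinates. One round increases $\|p\|^2$ by at most $2\theta\,p\cdot(\Lambda-\mathbf 1)+\theta^2n\ell h^2$. Since $p$ starts at $0$, the average of $\frac1\ell\,p\cdot(\Lambda-\mathbf 1)$ over the rounds is at least $-\theta nh^2/2=-\epsilon M/2$.

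In every round, Lemma A.1 and the disjointness of the sets $A_i$ give
$$\sum_i\mathrm{sc}_i\ge\alpha(1-\epsilon)\mathrm{OPT}-3h\eta+\frac1\ell\,p\cdot(\Lambda-\mathbf 1).$$
Since $h\eta=\epsilon^2M$ and $M\le\mathrm{OPT}$, the average total score is at least $(\alpha-2\epsilon)\mathrm{OPT}$. ∎

**Lemma A.3.** *Let $Y_1,\dots,Y_h\in[0,1]$ be independent. Put $L=\sum_iY_i$, $\mu=\mathbb EL$ and $\kappa=\sum_i\mathbb EY_i^2$. If $\mu\le1$, then*
$$\mathbb E\min\{1,L\}\ge\mu-0.23625\,\mu^2-0.24725\,\kappa .$$

*Proof.* Put $\chi=\mathbb E(L-1)^+=\mu-\mathbb E\min\{1,L\}$. From $\min\{1,L\}\ge1-\prod_i(1-Y_i)$ and independence, we get
$$\chi\le\mu-1+\mathrm e^{-\mu}\le\min\{\mu^2/2,\ \mu/\mathrm e\}.$$
Next we use Scarf's bound [21]. Since $\mathbb E(1-L)^+=\chi+1-\mu$,
$$4\chi(\chi+1-\mu)=(\mathbb E|L-1|)^2-(\mathbb EL-1)^2\le\operatorname{Var}L\le\kappa .$$
Rearranging, and using $\chi\le\mu/\mathrm e\le\mu/2$,
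$$\chi\le\frac\kappa4+\chi(\mu-\chi)\le\frac\kappa4+\frac1{\mathrm e}\Big(1-\frac1{\mathrm e}\Big)\mu^2\le\frac\kappa4+0.2326\,\mu^2 .$$
Add $0.989$ times this inequality to $0.011$ times $\chi\le\mu^2/2$. The result is $\chi\le0.24725\,\kappa+0.2356\,\mu^2$. ∎

**Lemma A.4.** *The amounts granted in Step 4 satisfy $\mathbb E\big[\frac1\ell\sum_{i,t}b_i^t\cdot x_i^t\big]\ge\sum_i\mathbb E[\mathrm{sc}_i]$.*

*Proof.* Fix a node $u$ and a level $s\ge0$. Put $a_i^t=d_{iu}^t/\ell$ if $b_{iu}^t>s$, and $a_i^t=0$ otherwise. The variables $Y_i=\sum_ta_i^t$ are independent and lie in $[0,1]$. Define $L$, $\mu$ and $\kappa$ as in Lemma A.3.

Step 4 serves the highest bids first, so $u$ contributes $\int_0^\infty\min\{1,L\}\,ds$ to $\frac1\ell\sum_{i,t}b_i^t\cdot x_i^t$. It contributes $\int_0^\infty\sum_{i,t}\rho_t(y_{iu}^t)a_i^t\,ds$ to the total score. We compare the expectations of the two integrands.

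By Lemma A.2, $\mu_t=\sum_i\mathbb Ea_i^t\le1/\ell$. Hence $\mu\le1$ and $\tau_t\ge\sum_{r<t}\mu_r+\mu_t/2$, which gives $\sum_t\mu_t\tau_t\ge\mu^2/2$. Also $y_{iu}^t\ge\sum_{r\le t}a_i^r$, which gives $\sum_ta_i^ty_{iu}^t\ge Y_i^2/2$. Therefore
$$\mathbb E\sum_{i,t}\rho_t(y_{iu}^t)a_i^t\le\mu-0.4725\,\frac{\mu^2}2-0.4945\,\frac\kappa2\le\mathbb E\min\{1,L\},$$
where the last step is Lemma A.3. Integrate over $s$ and sum over $u$. ∎

*Proof of Theorem 3.5.* The bids are accurate with probability at least $1-\epsilon$, and the random choices in Steps 3 and 5 are independent of this event. By Lemmas 3.3, A.4 and A.2, the expected revenue is at least
$$(1-\epsilon)(1-4\epsilon)\,\frac{\alpha-2\epsilon}{1+\epsilon}\,\mathrm{OPT}\ge(\alpha-6\epsilon)\mathrm{OPT}.$$
Each of the $hJ$ calls to Demand examines $n^{O(1/\epsilon^3)}$ anchors and solves $\ell$ fractional knapsack problems for each. ∎

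## Appendix B. Proof of Theorem 5.1

### B.1 Two Gap Problems

We use the following standard form of Label Cover [1, 9, 20]. For every $\delta>0$, there is a polynomial-time reduction from 3SAT that produces:

- a bipartite graph with sides $X$ and $Y$, each side regular of constant degree;
- a map $\tau_{xy}:\mathbb Z_q\to\Sigma$ for every edge $xy$, where $q\ge2$ and $|\Sigma|$ are constants.

A labeling $\nu$ satisfies the edge $xy$ if $\tau_{xy}(\nu(x))=\nu(y)$. If the formula is satisfiable, some labeling satisfies all edges. Otherwise, no labeling satisfies more than a $\delta$ fraction of them.

Let $\psi(z)=1-2/\mathrm e+z/\mathrm e$. This is the tangent to $1-\mathrm e^{-z}$ at $z=1$, and $\psi(2)=1$. The next lemma is a version of Feige's reduction [9].

**Lemma B.1.** *For every $\beta>0$ there are a constant $q\ge2$ and a polynomial-time reduction from 3SAT to a family of sets $A_{x,a}\subseteq U$, indexed by $x\in X$ and $a\in\mathbb Z_q$, with the following properties.*

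1. *If the formula is satisfiable, then $\bigcup_xA_{x,\nu(x)}=U$ for some $\nu$.*
2. *Otherwise, for every $z\ge0$, any collection of at most $z|X|$ of the sets covers at most a $\psi(z)+\beta$ fraction of $U$.*

*Proof.* Choose $t\ge 2$ such that $1-(1-1/t)^{tz}\le\psi(z)+\beta/2$ for all $z\in[0,2]$. Take Label Cover with $\delta=\beta/(4t^4)$.

Let $U$ consist of the tuples $(y,x_1,\dots,x_t,f)$, where $x_1,\dots,x_t$ are neighbors of $y\in Y$, repetitions allowed, and $f:\Sigma\to[t]$. Such a tuple belongs to $A_{x,a}$ if some $j$ has $x_j=x$ and $f(\tau_{xy}(a))=j$. A labeling $\nu$ that satisfies all edges covers every tuple, through $j=f(\nu(y))$.

Now let the formula be unsatisfiable. A collection of at most $z|X|$ sets gives each $x$ a list $L_x$ of labels. For a uniformly random tuple, put
$$Z=\frac1t\sum_j|L_{x_j}|,\qquad K_j=\tau_{x_jy}(L_{x_j}).$$
By regularity, $\mathbb EZ\le z$. Call $(y,x_1,\dots,x_t)$ *bad* if $Z<2$ and two of the sets $K_j$ intersect.

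If it is not bad, the probability over $f$ that the tuple is covered is at most $\psi(Z)+\beta/2$. This is trivial when $Z\ge2$. When the $K_j$ are disjoint, the probability equals $1-(1-1/t)^{\sum_j|K_j|}$, which is at most $1-(1-1/t)^{tZ}$.

To bound the probability of being bad, label each $x$ by a random member of its list. For each $y$, choose a random neighbor $x'$, draw a fresh random member $a$ of $L_{x'}$, and label $y$ by $\tau_{x'y}(a)$. Empty lists are replaced by arbitrary labels. The expected fraction of satisfied edges is at least
$$(2t)^{-2}\Pr\big[K_1\cap K_2\ne\emptyset,\ |L_{x_1}|\le2t,\ |L_{x_2}|\le2t\big],$$
and it is at most $\delta$. A union bound over pairs gives $\Pr[\text{bad}]\le\binom t2\,4t^2\delta\le\beta/2$. Since $\psi$ is affine and increasing, the covered fraction is at most $\psi(z)+\beta$. ∎

**Lemma B.2.** *There are a constant $C$ and a polynomial-time reduction from 3SAT to an integer $k\ge1$ and a graph $H$ with $m\le Ck$ edges, with the following properties. If the formula is satisfiable, $H$ has an independent set of size $k$. Otherwise, every independent set has size at most $k/2$.*

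*Proof.* Take Label Cover with $\delta=1/2$, and let $k=|X|$. The vertices of $H$ are the pairs $(x,a)$. Distinct pairs $(x,a)$ and $(x',a')$ are adjacent if $x=x'$, or if $\tau_{xy}(a)\ne\tau_{x'y}(a')$ for some common neighbor $y$. This graph has $qk$ vertices and bounded degree. A labeling that satisfies all edges gives an independent set of size $k$. Conversely, an independent set of size $s$ extends to a labeling that satisfies an $s/k$ fraction of the edges. ∎

### B.2 A Market with Linear Capacities

We first build an instance in which disjoint sets of *items* are given to advertisers. Each advertiser has integer item sizes and an integer capacity, and earns the weight of the elements that its items cover.

From one formula, construct three objects:

- the graph $H$ of Lemma B.2;
- a system $(U,X,q,A)$ from Lemma B.1, with error $\beta=1/(200C)$;
- a system $(U',X',q',A')$ from Lemma B.1, with error $\beta/q$.

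**Items.** Every edge of $H$ has two *stocks*, one *cheap* and one *expensive*. Each stock contains one item for every
$$(x,a,x',a')\in X\times\mathbb Z_q\times X'\times\mathbb Z_{q'}.$$
A *unit* means $|X||X'|q'$ items, so a stock has $q$ units. Every vertex of $H$ also has a *bonus* item. Let $K$ be the total number of items.

**Main advertisers.** There is one for each vertex $v$ of $H$.

- For each edge at $v$ and each pair $(x',a')$, it has a copy of $U$ with total weight $1/(|X'|q')$, spread uniformly.
- The item $(x,a,x',a')$ from either stock of that edge covers $A_{x,a}$ in that copy.
- Its bonus item covers one further element, of weight $1/3$.
- Cheap items have size $0$ and expensive items have size $1$. The bonus has size $K$, and the capacity is $K$.

**Fillers.** Each stock has one filler advertiser for every triple $(x,r,s)$ with $x\in X$, $r\in\mathbb Z_q\setminus\{0\}$ and $s\in\mathbb Z_{q'}$.

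- The filler has a copy of $U'$ with total weight $1/(|X|q')$, spread uniformly.
- Each item $(x,a,x',a')$ of its stock, for its own $x$ and any $a$, has size $1$ and covers $A'_{x',a'+s}$.
- The capacity is $|X'|$.

Together, the fillers of a stock have weight $q-1$ and can hold at most $q-1$ units. Any item not mentioned for an advertiser has size one more than its capacity. Put $\Gamma_0=2qm+k/3$ and $c_0=1/(100(2qC+1))$.

**Lemma B.3.** *If the formula is satisfiable, some solution earns $\Gamma_0$. Otherwise, every solution earns at most $(1-1/\mathrm e-2c_0)\Gamma_0$.*

*Proof.* Suppose that the formula is satisfiable. Let $\nu$ and $\nu'$ give covers of $U$ and $U'$, and let $I$ be an independent set of size $k$. The vertices of $I$ take their bonuses.

For every edge, assign one stock to each endpoint, so that an endpoint in $I$ gets the cheap one. From its stock, an endpoint takes all items with $a=\nu(x)$ and earns $1$. The filler $(x,r,s)$ takes the items
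$$(x,\ \nu(x)+r,\ x',\ \nu'(x')-s),\qquad x'\in X',$$
and covers its whole universe. These sets are disjoint and respect all capacities. Each stock yields $q$, so the total is $\Gamma_0$.

Now suppose that the formula is unsatisfiable, and fix any solution and any edge of $H$. If an endpoint receives $z$ units from the two stocks of this edge, it earns at most $\psi(z)+\beta$ from them. This follows by averaging Lemma B.1 over its copies of $U$, since $\psi$ is affine. Similarly, a filler that receives $z$ units earns at most
$$\frac{1-2/\mathrm e+\beta/q}{|X|q'}+\frac z{\mathrm e}.$$
So if $\zeta$ units of the two stocks are used in total, the edge yields at most
$$2q(1-2/\mathrm e)+\zeta/\mathrm e+4\beta .$$

We always have $\zeta\le2q$. If both endpoints take their bonuses, only fillers can use the expensive stock, and then $\zeta\le2q-1$.

Let $I$ be the set of vertices that take their bonuses, and let $m_I$ be the number of edges inside $I$. Deleting one endpoint of each such edge leaves an independent set, so $|I|-m_I\le k/2$. Since $1/\mathrm e>1/3$, the total earned is at most
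$$(1-1/\mathrm e)\,2qm+4\beta m+\frac{|I|}3-\frac{m_I}{\mathrm e}\ \le\ (1-1/\mathrm e)\,2qm+\frac k{50}+\frac k6\ \le\ (1-1/\mathrm e)\Gamma_0-\frac k{50}.$$
The last step uses $(1-1/\mathrm e)/3>0.21>1/6+2/50$. Finally, $\Gamma_0\le(2qC+1)k$ gives $k/50\ge2c_0\Gamma_0$. ∎

### B.3 Encoding the Market as RM

Let $\Omega=3|U||U'||X||X'|q'K\lceil1/c_0\rceil$. Create one node for each item, and $\Omega\omega$ nodes for each element of weight $\omega$. These numbers are integers of polynomial size.

Draw an edge from each item to the nodes of every element that it covers. Give each advertiser its own topic, in which edges into its own elements have probability $1$ and all other edges have probability $0$. Set $\mathit{cpe}(i)=1$. For a set $S$ of items, $\pi_i(S)$ is then $|S|$ plus $\Omega$ times the weight that $S$ covers.

Give every element node a size one more than the advertiser's capacity. With $n$ the total number of nodes, set
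$$c_i(u)=(2n+1)\,\mathrm{size}_i(u)+1,\qquad B_i=(2n+1)\,\mathrm{capacity}_i+2n .$$
Because $0\le\pi_i(S)+|S|\le2n$, a set is affordable exactly when its total size is within the capacity.

Put $\Gamma=\Omega\Gamma_0$. The terms $|S_i|$ add at most $K\le c_0\Gamma$ to the revenue. By Lemma B.3, $\mathrm{OPT}\ge\Gamma$ for a satisfiable formula, and $\mathrm{OPT}\le(1-1/\mathrm e-c_0)\Gamma$ otherwise. This proves Theorem 5.1. ∎

## Appendix C. Other Missing Proofs

### C.1 Proof of Lemma 3.1

Start with $T=\emptyset$. While some $u\in O$ has $\pi_i(u\mid T)>\epsilon^3\pi_i(O)/2$, add it to $T$. This takes at most $2/\epsilon^3$ steps, so the final $T$ is an anchor.

Put $D=O\setminus(T\cup N)$. Then $g(A)=\pi_i(A)\ge\pi_i(O)-\pi_i(D\mid T)$, so it suffices to show that $\pi_i(D\mid T)\le\epsilon\,\pi_i(O)$. We may assume $D\ne\emptyset$. Since $O$ is affordable, $\pi_i(D\mid T)+c_i(D)\le B$.

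If some $u\in D$ has $\pi_i(u\mid T)>\epsilon^2B/2$, then
$$\pi_i(D\mid T)\le B<2\pi_i(u\mid T)/\epsilon^2\le\epsilon\,\pi_i(O).$$
Otherwise, every $u\in D$ has $c_i(u)>\epsilon^2B/2$, because $u\notin N$. Then $|D|\le2/\epsilon^2$, and submodularity gives $\pi_i(D\mid T)\le|D|\,\epsilon^3\pi_i(O)/2\le\epsilon\,\pi_i(O)$. ∎

### C.2 Proof of Lemma 3.2

Write $y=y^{t-1}$ and $b=b^t$. For $u\in A$, put $m_u=g(u\mid A_{<u})$ and choose $d_u\in[0,1]$ with $b_ud_u=\min\{b_u,m_u\}$. Put $d_u=0$ outside $A$. Then $d\in Q(b)$, because
$$\sum_{u\in N}(b_u+c_i(u))d_u\le\sum_{u\in A\cap N}(m_u+c_i(u))=P_i(A\cap N\mid T)\le B.$$

Starting from $y$, raise the coordinates in $A$ to $1$, one at a time and in order. Coordinate $u$ increases $F$ by at most $(1-y_u)\min\{\partial_uF(y),m_u\}$, and the final value is at least $g(A)$. By (2),
$$g(A)-F(y)\le\sum_u(1-y_u)b_ud_u+\eta .$$
Applying (1) and (2) to each earlier step gives $F(y)\le\frac1\ell\sum_{s<t}b^s\cdot d^s+\eta$. The two inequalities prove the lemma. ∎

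### C.3 Proof of Lemma 3.3

The output sets are disjoint, and each $S_i$ is contained in the affordable set $T\cup R'$. So the solution is feasible. Fix an advertiser and omit its index.

The partial sums $z^t=\frac1\ell\sum_{s\le t}x^s$ satisfy $z^t\le y^{t-1}+\mathbf 1/\ell$. By (1) and (2), $F(z^t)-F(z^{t-1})\ge b^t\cdot x^t/\ell$. Hence $F(z)\ge\frac1\ell\sum_tb^t\cdot x^t$.

On subsets of $N$, put $f=\pi(\cdot\mid T)$ and $\bar P=f+c$. The output has revenue at least $\pi(S\cap T)+f(R')$, whereas $F(z)=\mathbb E[\pi(S\cap T)+f(R)]$. It therefore suffices to prove
$$\mathbb Ef(R')\ge(1-4\epsilon)\,\mathbb Ef(R).$$
We may assume $N\ne\emptyset$, so that $B>0$.

*The loss from shortening $R$.* Suppose that $R'\ne R$. Then $\bar P(R')\ge(1-\epsilon^2)B$, since the next node did not fit. By submodularity and the sorting rule,
$$f(R')\ge\sum_{u\in R'}m_u\ge c(R')\,f(R)/c(R).$$
Thus $f(R')/\bar P(R')\ge f(R)/\bar P(R)$, and so $f(R')\ge(1-\epsilon^2)f(R)\,B/\bar P(R)$. Put $\phi(R)=(\bar P(R)/B-1)^+$. Using $1/x\ge2-x$, we conclude that in all cases
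$$f(R')\ge(1-\epsilon^2)\,f(R)\,(1-\phi(R)).\tag{3}$$

*The payment is concentrated.* The function $F$ is the sum of a part that depends only on $T$ and a part that depends only on $N$. Apply (1) and (2) to the second part. Since $z\le y^\ell$ and $d^t\in Q(b^t)$,
$$\mathbb E\bar P(R)\le\frac1\ell\sum_t\sum_{u\in N}(b_u^t+c(u))d_u^t+\xi\sum_{u\in N}g(u)\le(1+\epsilon^2)B.$$
The function $\bar P$ is monotone and submodular, and its marginals are at most $\epsilon^2B$. By the Efron–Stein inequality,
$$\operatorname{Var}\bar P(R)\le\epsilon^2B\ \mathbb E\sum_{u\in R}\bar P(u\mid R\setminus\{u\})\le\epsilon^2B\ \mathbb E\bar P(R)\le2\epsilon^2B^2 .$$
Hence $\mathbb E(\bar P(R)-\mathbb E\bar P(R))^+\le\frac12\sqrt{\operatorname{Var}\bar P(R)}\le\epsilon B$. For every $u\in N$, it follows that $\mathbb E\phi(R\cup\{u\})\le2\epsilon^2+\epsilon\le3\epsilon$.

*Combining the two.* The quantity $f(u\mid R_{<u})$ is nonincreasing in $R$, and $\phi(R\cup\{u\})$ is nondecreasing. Neither depends on whether $u\in R$. By the Harris inequality,
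$$\mathbb E[f(R)\phi(R)]=\sum_{u\in N}z_u\,\mathbb E\big[f(u\mid R_{<u})\,\phi(R\cup\{u\})\big]\le3\epsilon\,\mathbb Ef(R).$$
Taking expectations in (3) completes the proof. ∎

### C.4 Proof of Theorem 3.4

If $i$ has small seeds, take $T_i=\emptyset$ and $A_i=O_i$. Then $A_i\subseteq N$ and $g_i(A_i)=\pi_i(O_i)$. For the other advertisers, take $T_i$ and $A_i$ from Lemma 3.1. JointGreedy tries this choice of anchors, among $n^{O(k/\epsilon^3)}$ in total.

For this choice, let $\Phi_t=\frac1\ell\sum_{s\le t}\sum_ib_i^s\cdot d_i^s$. The sets $A_i$ are disjoint, so the directions of Lemma 3.2 are jointly feasible for the linear program. Therefore
$$\ell(\Phi_t-\Phi_{t-1})\ge\sum_ig_i(A_i)-\Phi_{t-1}-2h\eta\ge(1-3\epsilon)\mathrm{OPT}-\Phi_{t-1}.$$
This gives $\Phi_\ell\ge(1-1/\mathrm e)(1-3\epsilon)\mathrm{OPT}$. Lemma 3.3 loses a factor $1-4\epsilon$, and inaccurate bids lose a factor $1-\epsilon$. The resulting ratio is at least $(1-8\epsilon)(1-1/\mathrm e)\ge1-1/\mathrm e-6\epsilon$. ∎

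### C.5 Proof of Theorem 4.1

A nonempty set $S$ meets an RR-set with probability at least $1/n$. By the Chernoff bound and the chosen sample size,
$$\Pr\big[|\widetilde\pi_i(S)-\pi_i(S)|>\beta\pi_i(S)\big]\le\frac{\delta}{2h\,2^n}.$$
So with probability at least $1-\delta/2$, we have $(1-\beta)\pi_i\le\widetilde\pi_i\le(1+\beta)\pi_i$ on all sets and for all $i$.

In that case $(O_1,\dots,O_h)$ is feasible in the sampled instance, whose optimum is therefore at least $(1-\beta)\mathrm{OPT}$. Except with further probability $\delta/2$, the output has true revenue at least
$$(\lambda-7\epsilon)\,\frac{1-\beta}{1+\beta}\,\mathrm{OPT}\ge(\lambda-8\epsilon)\mathrm{OPT}.$$
Its true payments are at most $\frac{1+\beta}{1-\beta}B_i\le(1+3\beta)B_i\le(1+\varrho)B_i$. ∎
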